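\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pmcg}{\operatorname{PMCG}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Quotients of big pure mapping class groups]{Finite and linear quotients of pure mapping class groups of big finite genus surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

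\begin{document}

\begin{abstract}
We prove that every continuous finite or linear quotient of the pure mapping class group of an infinite type surface of finite genus factors through a forgetful map to a finite type surface together with an action on homology. The forgetful map alone suffices modulo a two-step nilpotent normal subgroup, and this is sharp. In particular, in every finite genus there are continuous finite quotients which are not forgetful. In positive genus we show that every homomorphism from a finite index subgroup to $\ZZ$ is forgetful.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Patel and Vlamis \cite{PV} proved that the pure mapping class group $\pmcg(S)$ of an infinite type surface is residually finite exactly when $S$ has finite genus. In that case $S=\Sigma\sm E$, where $\Sigma$ is a closed surface and $E$ is the space of ends. For each finite set $P\subset E$ there is a \textbf{forgetful map}
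\[
\cF_P\colon \pmcg(S)\to\pmcg(\Sigma,P),
\]
and their finite quotients are pulled back along these maps. We write $K_P$ for the kernel of $\cF_P$, and call a homomorphism \textbf{forgetful} if it factors through some $\cF_P$.

Is every finite quotient forgetful? See the survey \cite{AV} for the problems surrounding this one. For the full mapping class group of a finite type surface minus a Cantor set, Calegari and Chen \cite{CC} showed that every homomorphism to a countable group factors through forgetting the Cantor set. Pure groups are less rigid. In genus zero Domat and Plummer \cite{DP} found homomorphisms to $\ZZ$ which are not forgetful, while in finite positive genus there are no nonzero homomorphisms to $\ZZ$ at all \cite{APV,DP}. There are always discontinuous homomorphisms to $\mathbb{Q}$ \cite{Domat}.

We answer the question, and determine how far a continuous finite or linear quotient can be from a forgetful one. For a clopen set $A\subset E$ let
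\[
V(A)=H_1(S\cup A,A;\ZZ),
\]
a group on which $\pmcg(S)$ acts.

\begin{theorem}\label{structure}
Let $S$ be an infinite type surface of finite genus $g$. Let $\phi\colon\pmcg(S)\to Q$ be a continuous surjection onto a discrete group which is finite, or linear over some field, or more generally narrow (Definition \ref{narrow}). Then there are a finite set $P\subset E$ and a clopen partition $E=A_1\sqcup\dots\sqcup A_m$ with the following properties.
\begin{enumerate}
\item The commutator subgroup of $\phi(K_P)$ is central in $Q$. If $g=0$ then $\phi(K_P)$ is itself central. If only one end is not isolated then $\phi(K_P)$ is abelian.
\item The map $\phi$ factors through
\[
\pmcg(S)\to\pmcg(\Sigma,P)\times\prod_{i=1}^m\Aut V(A_i).
\]
\end{enumerate}
\end{theorem}

It follows that continuous surjections onto nonabelian finite simple groups are forgetful. So are continuous Zariski dense representations in adjoint semisimple groups, and all homomorphisms to torsion-free hyperbolic groups with noncyclic image (Corollary \ref{forgetful}). For results of this kind about surface braid groups see \cite{Chen}.

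To prove the theorem we cover $E$ by smaller and smaller disks and study the subgroups which push one disk around the surface. Continuity forces the images of the subgroups of nearby disks to commute, so only boundedly many of these images are nonabelian. A disk with nonabelian image always contains a smaller one, and following these disks leads to finitely many ends. This is a nonabelian version of the way a nonzero boundary twist is followed through an exhaustion in \cite{DP}.

Our second theorem shows that the answer to the question is negative for every $S$, and that part (1) above cannot be improved.

\begin{theorem}\label{examples}
Let $S$ be an infinite type surface of finite genus $g$ and let $\ell\geq2$. There is a continuous homomorphism $\rho$ from $\pmcg(S)$ to the affine group of $(\ZZ/\ell)^{2g+1}$ such that, for every finite $P\subset E$, the group $\rho(K_P)$ contains all translations. If $g\geq1$ then $\rho(K_P)$ is not central in the image of $\rho$. If moreover two ends are not isolated then $\rho(K_P)$ is not abelian.
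\end{theorem}

In positive genus the non-forgetful quotients contribute nothing to first cohomology, even virtually. No continuity is assumed in the next statement, and the subgroup need not be open.

\begin{theorem}\label{virtual}
Let $S$ be an infinite type surface of finite genus $g\geq1$ and let $H\leq\pmcg(S)$ have finite index. Every homomorphism $H\to\ZZ$ factors through $\cF_P|_H$ for some finite $P\subset E$. Thus
\[
H^1(H;\ZZ)=\varinjlim_P H^1(\cF_P(H);\ZZ).
\]
\end{theorem}

The case $H=\pmcg(S)$ is the vanishing result of \cite{APV,DP} quoted above. Ivanov \cite{Ivanov} conjectured that finite type mapping class groups of genus at least three do not virtually surject onto $\ZZ$, and Patel and Vlamis \cite[Section 4.2]{PV} suggested relating this to big mapping class groups. By Theorem \ref{virtual}, the conjecture holds in genus $g$ for all numbers of punctures if and only if it holds for $\pmcg(S)$, where $S$ is any one infinite type surface of genus $g$.

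The results on finite quotients can be summarized with profinite completions. Let $C(S)$ be the kernel of the natural map from the inverse limit of the continuous finite quotients of $\pmcg(S)$ to $\varprojlim_P\widehat{\pmcg(\Sigma,P)}$. There are three cases (Corollary \ref{kernel}):
\begin{itemize}
\item $g=0$: $C(S)$ is nontrivial and central.
\item $g\geq1$ and one end is not isolated: $C(S)$ is abelian and not central.
\item $g\geq1$ and at least two ends are not isolated: $C(S)$ is nilpotent of class exactly two.
\end{itemize}

\begin{question*}
Does Theorem \ref{structure} hold for every finitely generated group $Q$?
\end{question*}

All surfaces are connected and oriented, and $S$ has no boundary. Homology is singular homology with integer coefficients. One homomorphism factors through another if it vanishes on the kernel of the other.

\section{Background}

\subsection{Big pure mapping class groups and disk systems}

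From now on $\Sigma$ is a closed surface of genus $g$, the set $E\subset\Sigma$ is infinite, closed and totally disconnected, and $S=\Sigma\sm E$. Every infinite type surface of genus $g$ has this form. Homeomorphisms and isotopies of $S$ extend to $\Sigma$. So $G=\pmcg(S)$ is the group of orientation preserving homeomorphisms of $\Sigma$ fixing $E$ pointwise, up to isotopy relative to $E$. It carries the quotient of the compact-open topology.

A \textbf{disk system} is a finite set of disjoint closed disks in $\Sigma$, each meeting $E$, whose interiors cover $E$. Fix disk systems $\cD_0,\cD_1,\dots$ such that every disk of $\cD_{n+1}$ lies in the interior of a disk of $\cD_n$, and the largest diameter tends to zero. Let $S_n$ be the complement of the interiors of the disks of $\cD_n$. These compact surfaces exhaust $S$.

Let $G_n$ be the image of $\mcg(S_n)$ in $G$, where mapping classes of $S_n$ fix the boundary and are extended by the identity. Let $U_n\leq G$ consist of the classes with a representative which is the identity on $S_n$. The group $G$ is Polish, and the $U_n$ are open subgroups forming a neighborhood basis of the identity; see \cite{APV,AV}.

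\begin{theorem}[\cite{PV}]\label{dense}
The group $\bigcup_n G_n$ of compactly supported classes is dense in $G$.
\end{theorem}

A \textbf{transversal} for $\cD_n$ is a set $X\subset E$ with one point in each disk. The composition $\mcg(S_n)\to G\to\pmcg(\Sigma,X)$ is surjective, and its kernel is generated by the boundary twists \cite[Section 3.6]{FM}. If the points of a finite set $P\subset E$ lie in distinct disks of $\cD_n$, then $U_n\leq K_P$ by the Alexander trick. In particular $\cF_P$ is surjective and $K_P$ is open.

We write $T_c$ for the Dehn twist about $c$, and $\la\,,\ra$ for algebraic intersection number. With a suitable sign convention, $T_c$ acts on all the absolute and relative first homology groups below by $v\mapsto v+\la v,c\ra[c]$.

\subsection{Point pushing}

Let $X\subset\Sigma$ be finite and let $\Gamma=\pmcg(\Sigma,X)$. For $x\in X$ let $\Pi_x\trianglelefteq\Gamma$ be the kernel of the map forgetting $x$. By the Birman exact sequence \cite[Section 4.2]{FM}, $\Pi_x$ is the image of the point pushing map defined on $\pi_1(\Sigma\sm(X\sm\{x\}),x)$. This map is $\Gamma$-equivariant, and it is injective when $|X|\geq4$.

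For distinct $x,y\in X$, we write $t_{xy}$ for the twist about the boundary of any disk which contains $x$ and $y$ in its interior and misses the rest of $X$.

\begin{lemma}\label{push}
Suppose that $|X|\geq5$.
\begin{enumerate}
\item The kernel of the map forgetting a subset $Y\subset X$ is $\prod_{y\in Y}\Pi_y$.
\item For distinct $x,y\in X$, the twists $t_{xy}$ are all conjugate in $\Pi_x$, and together they generate $\Pi_x\cap\Pi_y$. This group contains $[\Pi_x,\Pi_y]$.
\item If $\theta$ is a homomorphism on $\Gamma$ and $\theta(\Pi_x)$ is abelian, then $\theta(\Pi_x\cap\Pi_y)$ is central in $\theta(\Gamma)$ for all $y\neq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forgetting a point $y\neq x$ acts on pushes of $x$ by the surjection
\[
\pi_1(\Sigma\sm(X\sm\{x\}),x)\to\pi_1(\Sigma\sm(X\sm\{x,y\}),x).
\]
Part (1) follows by forgetting the points of $Y$ one at a time.

As $|X|\geq5$, the pushing map is injective on both groups in the display. So $\Pi_x\cap\Pi_y$ is the kernel of this surjection, which is the normal closure of a simple loop going once around $y$. All such loops with a given orientation are conjugate, and for one of the two orientations their pushes are the twists $t_{xy}$. A conjugate of such a twist is another one. Since $\Pi_x$ and $\Pi_y$ are normal, this proves (2).

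In (3), the element $\theta(t_{xy})$ is independent of the disk by (2). Conjugation in $\Gamma$ only changes the disk, so this element is central.
\end{proof}

\subsection{Narrow groups}

\begin{definition}\label{narrow}
A group $Q$ is \textbf{narrow} if there are a finite set $F\subset Q$ and an integer $\kappa$ such that no subgroup of $Q$ containing $F$ has more than $\kappa$ pairwise commuting nonabelian normal subgroups.
\end{definition}

\begin{lemma}\label{narrowexamples}
The following groups are narrow:
\begin{enumerate}
\item linear groups over any field, and so all finite groups;
\item subgroups of torsion-free hyperbolic groups;
\item finitely generated acylindrically hyperbolic groups with no nontrivial finite normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_1,\dots,H_k$ be pairwise commuting nonabelian groups of $d\times d$ matrices. The algebra generated by $H_1,\dots,H_j$ centralizes $H_{j+1}$, so it does not contain $H_{j+1}$. These algebras increase strictly, so $k\leq d^2$.

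(2) Centralizers of nontrivial elements are cyclic, so we can take $\kappa=1$.

(3) Fix a non-elementary acylindrical action on a hyperbolic space. Every infinite normal subgroup acts non-elementarily, and loxodromic elements have virtually cyclic centralizers \cite{Osin}. So the centralizer of a nontrivial normal subgroup is a virtually cyclic normal subgroup, hence finite, hence trivial. Take $F$ to be a generating set and $\kappa=1$.
\end{proof}

\subsection{Automatic continuity for finite index subgroups}

Dudley \cite{Dudley} showed that homomorphisms from Polish groups to $\ZZ$ are continuous. A finite index subgroup need not be Polish, but his argument still applies.

\begin{lemma}\label{dudley}
Let $H\leq G$ have finite index. Every homomorphism $\psi\colon H\to\ZZ$ extends to a continuous homomorphism on the open subgroup $\overline H$.
\end{lemma}

\begin{proof}
The subgroup $\overline H$ is closed and of finite index, so it is open. We claim that $\psi(H\cap U_n)=0$ for some $n$. Suppose not. Fix a complete metric on $G$ and an integer $N\geq1$ such that $f^N\in H$ for all $f\in G$.

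We choose recursively $h_r\in H$ with $a_r=\psi(h_r)>0$, and multiples $k_r$ of $N$ with $k_r\geq a_r+2$. Put $x_{r,r}=h_r$, and $x_{n,r}=h_nx_{n+1,r}^{k_n}$ for $n<r$. By taking $h_{r+1}$ close enough to the identity we ensure that $x_{n,r+1}$ is within $2^{-r}$ of $x_{n,r}$ for all $n\leq r$. The limits $x_n=\lim_r x_{n,r}$ satisfy $x_n=h_nx_{n+1}^{k_n}$, so they lie in $H$. The integers $b_n=\psi(x_n)$ satisfy $b_n=a_n+k_nb_{n+1}$. Hence $b_n\neq0$ and $|b_n|\geq2|b_{n+1}|$ for every $n$, which is impossible.

With $n$ as in the claim, send $f\in\overline H$ to $\psi(h)$ for any $h\in H\cap fU_n$. This is a well-defined, locally constant extension of $\psi$. It is a homomorphism because $H$ is dense in $\overline H$.
\end{proof}

\section{Narrow quotients}

\subsection{Pushing along an exhaustion}\label{exhaustion}

Let $\phi\colon G\to Q$ be a continuous surjection onto a discrete narrow group. After discarding finitely many disk systems, we may assume that $\phi(U_0)=1$ and that $\cD_0=\{D_1,\dots,D_m\}$ with $m\geq5$. Put $A_i=E\cap D_i$. We say that a point or disk in $D_i$ has \textbf{color} $i$.

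Let $Q_n=\phi(G_n)$. Since $\ker\phi$ and $K_P$ are open, Theorem \ref{dense} gives increasing unions
\begin{equation}\label{unions}
Q=\bigcup_nQ_n,\qquad \phi(K_P)=\bigcup_n\phi(K_P\cap G_n).
\end{equation}
The boundary twists of $S_n$ lie in $U_0$. So for each transversal $X$ for $\cD_n$ there is a surjection $\phi_X\colon\pmcg(\Sigma,X)\to Q_n$ such that
\[
\phi(f)=\phi_X(\cF_X(f))\quad\text{for all } f\in G_n.
\]
If $D\in\cD_n$ contains $x\in X$, put $N_D=N_x=\phi_X(\Pi_x)$. This is a normal subgroup of $Q_n$. It does not depend on $X$, because a class in $\mcg(S_n)$ maps into $\Pi_x$ exactly when its extension to $S_n\cup D$ is a product of boundary twists.

\begin{lemma}\label{children}
\leavevmode
\begin{enumerate}
\item If $D,D'\in\cD_n$ are distinct and have the same color, with transversal points $x,y$, then $\phi_X(t_{xy})=1$ and $[N_D,N_{D'}]=1$.
\item If $D\in\cD_n$ and $N_D$ is nonabelian, then $N_{D'}$ is nonabelian for some $D'\in\cD_{n+1}$ contained in $D$.
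\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the color be $i$. There is a curve $c\subset S_n\cap D_i$ surrounding $D$ and $D'$ and no other disk of $\cD_n$. Then $T_c\in G_n\cap U_0$, and $\cF_X(T_c)$ is one of the twists $t_{xy}$. Now apply Lemma \ref{push}(2).

(2) Let $f\in\mcg(S_n)$ represent an element of $N_D$. Multiplying $f$ by boundary twists does not change this element. So we may assume that $f$ is isotopic to the identity in $\Sigma$ relative to the disks of $\cD_n$ other than $D$. Let $X'$ be a transversal for $\cD_{n+1}$. Then $\cF_{X'}(f)$ becomes trivial when $X'\cap D$ is forgotten. By Lemma \ref{push}(1), $N_D$ lies in the product of the groups $N_{D'}$ with $D'\in\cD_{n+1}$ and $D'\subset D$. These commute with each other by (1), so they cannot all be abelian.
\end{proof}

\begin{proposition}\label{finite}
There is a finite set $P_0\subset E$ such that, for all large $n$, the group $N_D$ is abelian for every $D\in\cD_n$ disjoint from $P_0$.
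\end{proposition}

\begin{proof}
Call $D$ \emph{bad} if $N_D$ is nonabelian. Take $F$ and $\kappa$ as in Definition \ref{narrow}. For large $n$ we have $F\subset Q_n$, so by Lemma \ref{children}(1) there are at most $\kappa$ bad disks of each color in $\cD_n$. By Lemma \ref{children}(2) the number of bad disks is nondecreasing in $n$. It is therefore constant from some $n_0$ on.

For $n\geq n_0$, each bad disk of $\cD_n$ then contains exactly one bad disk of $\cD_{n+1}$, and $\cD_{n+1}$ has no other bad disks. So the bad disks at these levels form finitely many nested sequences. Each sequence shrinks to a point of $E$. Let $P_0$ be the set of these points.
\end{proof}

Let $P\subset E$ be a finite set containing $P_0$. For large $n$, Proposition \ref{finite} applies and there is a transversal $X\supset P$ for $\cD_n$. Put $Y=X\sm P$. By Lemma \ref{push}(1),
\begin{equation}\label{product}
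\phi(K_P\cap G_n)\leq\prod_{y\in Y}N_y,\qquad\text{and $N_y$ is abelian for all $y\in Y$.}
\end{equation}
Thus $N_y$ is a quotient of $H_1(\Sigma\sm(X\sm\{y\}))$. The quotient map takes the action of $\pmcg(\Sigma,X)$ on homology to the action of $Q_n$ by conjugation.

\subsection{Relative homology}

Let $D\in\cD_n$ and $A=E\cap D$. Since $A$ is totally disconnected, $H_1(S\cup A)$ injects into $V(A)$. An arc in $D$ with endpoints in $A$ defines a class in $V(A)$ which depends only on the endpoints. These classes and $H_1(S\cup A)$ generate $V(A)$.

\begin{lemma}\label{open}
The subgroup $U_n$ acts trivially on $V(A)$.
\end{lemma}

\begin{proof}
Let $u$ be the identity on $S_n\cup E$. It preserves $D$, so it fixes the classes of arcs in $D$. By Mayer--Vietoris, $H_1(S\cup A)$ is generated by cycles in $S_n$ and cycles in the sets $D'\sm E$, for $D'\in\cD_n\sm\{D\}$. The former are fixed. The class of a cycle in $D'\sm E$ is determined by its winding numbers about the points of $E\cap D'$, and $u$ preserves these.
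\end{proof}

The next lemma is a statement about finite type surfaces. Let $X=X_1\sqcup\dots\sqcup X_m$ be a finite subset of $\Sigma$, with $m\geq5$, and give the points of $X_i$ color $i$. Suppose that $P\subset X$ contains a point $p_i$ of each color $i$. Put $Y=X\sm P$ and $X^i=X\sm X_i$, and let
\[
W_i=H_1(\Sigma\sm X^i,X_i).
\]
For $y\in Y\cap X_i$ fix an arc $\alpha_y$ in $\Sigma\sm X^i$ from $p_i$ to $y$. Let $R$ be the normal subgroup of $\pmcg(\Sigma,X)$ generated by the groups $[\Pi_y,\Pi_y]$ for $y\in Y$, and by the twists $t_{xx'}$ with $x,x'\in X$ of the same color.

\begin{lemma}\label{faithful}
Suppose that $f\in\pmcg(\Sigma,X)$ becomes trivial when $Y$ is forgotten, and that $f$ fixes $[\alpha_y]\in W_i$ for all $i$ and all $y\in Y\cap X_i$. Then $f\in R$.
\end{lemma}

\begin{proof}
Write $m_x$ for the class of a small loop around $x$.

First we check that $R$ acts trivially on each $W_i$. Let $c$ be the curve of a twist $t_{xx'}$. If both points lie in $X_i$ then $[c]=0$ in $W_i$. If neither does then $\la v,c\ra=0$ for all $v\in W_i$. In both cases the twist acts trivially. Next let $y\in Y$. If $y\in X_i$, then $\Pi_y$ acts trivially on the subgroup $H_1(\Sigma\sm X^i,X_i\sm\{y\})$ of $W_i$ and on the cyclic quotient. If $y\notin X_i$, then $\Pi_y$ acts trivially on the subgroup generated by $m_y$ and on the quotient $H_1(\Sigma\sm(X^i\sm\{y\}),X_i)$. Automorphisms of an abelian group which are trivial on a given subgroup and on its quotient commute with each other. So $[\Pi_y,\Pi_y]$ acts trivially.

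By Lemma \ref{push}(1) we can write $f=\prod_{y\in Y}f_y$, where $f_y$ pushes $y$ along a loop $\gamma_y$. Fix $y\in Y\cap X_i$ and forget the other points of $Y$. Then $f$ becomes the push of $y$ along $\gamma_y$, which changes the class of $\alpha_y$ by $\pm[\gamma_y]$. Hence $[\gamma_y]=0$ in $H_1(\Sigma\sm(P\sm X_i))$. It follows that, in $H_1(\Sigma\sm(X\sm\{y\}))$, the class $[\gamma_y]$ is a combination of the $m_x$ with $x\in X_i\sm\{y\}$ and the $m_{y'}$ with $y'\in Y\sm X_i$. So modulo $R$, the element $f_y$ is a product of powers of the twists $t_{yy'}$ with $y'\in Y\sm X_i$. These twists are central modulo $R$ by Lemma \ref{push}(3). Therefore
\[
f\equiv\prod t_{yy'}^{\,k(y,y')}\pmod R,
\]
where the product is over unordered pairs of points of $Y$ of different colors.

This product fixes every $[\alpha_y]$, because $f$ and $R$ do. If $y\in X_i$ and $y'\notin X_i$, then $t_{yy'}$ adds to $v\in W_i$ the class $\pm m_{y'}$ times the coefficient of $y$ in $\partial v$. Since $\partial\alpha_y=y-p_i$ and $p_i\notin Y$, we get
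\[
\sum_{y'\in Y\sm X_i}\pm k(y,y')\,m_{y'}=0\quad\text{in } H_1(\Sigma\sm X^i).
\]
These $m_{y'}$ are linearly independent, because $X^i$ also contains a point of $P$. So every $k(y,y')$ vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

\begin{proof}[Proof of Theorem \ref{structure}]
Keep the notation of Section \ref{exhaustion}. Let $P$ be a finite subset of $E$ which contains $P_0$, meets every $A_i$, and contains every $A_i$ that is finite. For large $n$ take $X$ and $Y$ as in \eqref{product}.

(1) The groups $N_y$ with $y\in Y$ are abelian and normal in $Q_n$. The commutator subgroup of their product is thus generated by the groups $[N_y,N_{y'}]$ with $y\neq y'$. These are central in $Q_n$ by Lemma \ref{push}(2) and (3).

If $g=0$, pure mapping classes act trivially on $H_1(\Sigma\sm(X\sm\{y\}))$, so each $N_y$ with $y\in Y$ is central in $Q_n$. If only one end is not isolated, then only one $A_i$ is infinite. In that case all points of $Y$ have the same color, and the $N_y$ commute by Lemma \ref{children}(1). All three assertions now follow from \eqref{product} and \eqref{unions}.

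(2) Let $f\in K_P$ act trivially on every $V(A_i)$. We must show that $\phi(f)=1$. The open subgroup $U_0\cap K_P$ lies in $\ker\phi$, and it acts trivially on every $V(A_i)$ by Lemma \ref{open}. So by Theorem \ref{dense} we may assume that $f\in G_n$ with $n$ large.

Put $X_i=X\cap A_i$, choose $p_i\in P\cap A_i$, and take each arc $\alpha_y$ with $y\in Y\cap X_i$ inside $D_i$. The cycle $f(\alpha_y)-\alpha_y$ vanishes in $V(A_i)$, hence in $H_1(S\cup A_i)$, hence in $H_1(\Sigma\sm X^i)$. Lemma \ref{faithful} shows that $\cF_X(f)\in R$. Finally $\phi_X(R)=1$ by \eqref{product} and Lemma \ref{children}(1).
\end{proof}

\begin{corollary}\label{forgetful}
The following homomorphisms from $\pmcg(S)$ are forgetful:
\begin{enumerate}
\item continuous surjections onto nonabelian finite simple groups;
\item continuous homomorphisms with Zariski dense image in an adjoint semisimple complex algebraic group, with its usual topology;
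\item continuous surjections onto finitely generated acylindrically hyperbolic groups with no nontrivial finite normal subgroup;
\item all homomorphisms with noncyclic image in a torsion-free hyperbolic group.
\end{enumerate}
\end{corollary}

\begin{proof}
In (2) the kernel contains some $U_n$, because a Lie group has no small subgroups. In (4) the kernel is open, because this holds for every homomorphism from a completely metrizable group to a torsion-free hyperbolic group \cite{CoCo}. By Lemma \ref{narrowexamples}, Theorem \ref{structure} applies to the image in all four cases.

In each case the image has no nontrivial abelian normal subgroup. For (2), pass to Zariski closures. For (3), see the proof of Lemma \ref{narrowexamples}. For (4), a nontrivial abelian subgroup has cyclic normalizer. So the nilpotent normal subgroup $\phi(K_P)$ has trivial center, and is trivial.
\end{proof}

Case (3) includes the pure mapping class groups of finite type surfaces of genus at least three without boundary. Compare \cite[Question 1.7]{ADSTVW} on epimorphisms between mapping class groups.

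\begin{remark}
Theorem \ref{structure} needs some hypothesis on $Q$. Let $g\geq2$. The homomorphism $f\mapsto(\cF_{\{x\}}(f))_{x\in E}$ kills $U_0$, so it is continuous when its image is made discrete. For every finite $P$ the image of $K_P$ surjects onto $\pi_1(\Sigma)$, by projection to a coordinate $x\notin P$.
\end{remark}

\section{Quotients which are not forgetful}

We now build an affine action of $G$ from two infinite sums. In each sum the terms cancel in pairs near an end, as they do in the genus zero construction of \cite{DP}. Related Heisenberg quotients of two-strand surface braid groups appear in \cite{CP}.

Let $e\in E$ be a non-isolated end. Choose $n$ and a disk $D\in\cD_n$ containing $e$, and put $A=E\cap D$ and $B=E\sm D$. Take $n$ so large that $B$ has at least two points, and contains a second non-isolated end $e'$ if there is one. Choose distinct points $y_1,y_2,\ldots\in A\sm\{e\}$ converging to $e$. If $e'$ exists, choose distinct points $x_1,x_2,\ldots\in B\sm\{e'\}$ converging to $e'$. Otherwise choose just two points $x_1,x_2\in B$.

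Let $L$ be the kernel of the surjection $H_1(\Sigma\sm B)\to H_1(\Sigma)$. A cycle $z$ representing an element of $L$ bounds a $2$-chain in $\Sigma$. The multiplicity $w$ of this chain is a locally constant function on $B$, determined by $[z]$ up to an additive constant. So the sum
\[
\mu(z)=\sum_j\bigl(w(x_{2j-1})-w(x_{2j})\bigr)
\]
has finitely many nonzero terms and defines a homomorphism $\mu\colon L\to\ZZ$. It is $G$-invariant, since $G$ fixes $B$ and preserves orientation. It takes the value $\pm1$ on the boundary of a small disk about $x_1$. Thus $G$ acts on $M=H_1(\Sigma\sm B)/\ker\mu$, and there is a split exact sequence of abelian groups
\[
0\to\ZZ\to M\to H_1(\Sigma)\to0.
\]
In particular $M\cong\ZZ^{2g+1}$.

Let $\beta_j\in V(A)$ be the class of an arc in $D$ from $y_{2j}$ to $y_{2j-1}$. A homeomorphism $f$ fixing $E$ maps a neighborhood of $e$ into $D$, so $f_*\beta_j=\beta_j$ for all large $j$. Hence
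\[
\tau(f)=\sum_j(f_*\beta_j-\beta_j)\in H_1(\Sigma\sm B)
\]
is defined, and $\tau(fh)=\tau(f)+f_*\tau(h)$. The formula $v\mapsto f_*v+\tau(f)$ therefore gives an affine action of $G$ on $M$. Let $\rho$ be the induced action on $M/\ell M$.

\begin{proof}[Proof of Theorem \ref{examples}]
By Lemma \ref{open}, $\rho(U_n)=1$, so $\rho$ is continuous. Let $P\subset E$ be finite.

Choose $j$ with $y_{2j-1}\notin P$. Let $\Delta\subset D$ be a disk of a later disk system which contains $y_{2j-1}$ and misses $P$ and all other $y_i$. Let $\gamma$ be a simple closed curve in $S\sm D$. Joining $\gamma$ to $\partial\Delta$ by a band gives a curve $\gamma'\subset S$ such that $\gamma$ and $\gamma'$ cobound an annulus in $\Sigma$ meeting $E$ exactly in $E\cap\Delta$. Orient the two curves in parallel.

The annulus misses $P$, so $h=T_{\gamma'}T_\gamma^{-1}$ lies in $K_P$. It also misses $B$, so $h$ acts on $V(A)$ by
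\[
v\mapsto v+\bigl(\la v,\gamma'\ra-\la v,\gamma\ra\bigr)[\gamma].
\]
Up to sign, the coefficient is the total multiplicity of $\partial v$ in the annulus. So $h$ fixes $H_1(\Sigma\sm B)$ and every $\beta_i$ with $i\neq j$, and it adds $\pm[\gamma]$ to $\beta_j$. Thus $\rho(h)$ is translation by $\pm[\gamma]$. The classes $[\gamma]$ generate $H_1(\Sigma\sm B)$, so $\rho(K_P)$ contains all translations.

Now let $g\geq1$ and let $a\subset S$ be a nonseparating curve. The twist $T_a$ acts nontrivially on $H_1(\Sigma;\ZZ/\ell)$. So $\rho(T_a)$ has nontrivial linear part, and does not commute with all translations. Hence $\rho(K_P)$ is not central.

Suppose also that $e'$ exists. Choose $j$ with $x_{2j-1}\notin P$. Let $\Delta'$ be a disk of a later disk system which contains $x_{2j-1}$ and misses $a$, $D$, $P$ and all other $x_i$. Join $a$ to $\partial\Delta'$ by a band to get a curve $a'$ as above. Then $k=T_{a'}T_a^{-1}$ lies in $K_P$, and it acts on $M$ by
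\[
v\mapsto v\pm\la v,a\ra[\partial\Delta'].
\]
The class $[\partial\Delta']$ generates the summand $\ZZ$ of $M$, and $\la v,a\ra=1$ for some $v$. So $\rho(k)$ has nontrivial linear part, and $\rho(K_P)$ is not abelian.
\end{proof}

\begin{corollary}\label{kernel}
The group $C(S)$ is nontrivial and nilpotent of class at most two. It is central if and only if $g=0$. It is abelian if and only if $g=0$ or only one end is not isolated.
\end{corollary}

\begin{proof}
The group $C(S)$ is the intersection of the closures of the subgroups $K_P$, which decrease as $P$ grows. By compactness, its image under a continuous finite quotient $\phi$ of $G$ equals $\phi(K_P)$ for all sufficiently large $P$. Now apply Theorems \ref{structure}(1) and \ref{examples}.
\end{proof}

\section{Finite index subgroups}

\begin{proof}[Proof of Theorem \ref{virtual}]
Let $\psi\colon H\to\ZZ$ be a homomorphism. By Lemma \ref{dudley} we may assume that $H$ is open and $\psi$ is continuous. The subgroup $\ker\psi$ has finitely many conjugates in $G$, so their intersection $J$ is open and normal. Let $\phi\colon G\to Q=G/J$ be the quotient map.

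The conjugates of $\psi$ embed the image in $Q$ of the normal core of $H$ into a finite power of $\ZZ$. So $Q$ has a finitely generated abelian normal subgroup of some finite index $r$. In particular $Q$ is linear, hence narrow, and any two $r$th powers in $Q$ commute.

Apply Section \ref{exhaustion} to $\phi$ with $P=P_0$. For large $n$ take $X$ and $Y$ as in \eqref{product}, and fix $y\in Y$. We have an equivariant surjection
\[
\theta\colon H_1(\Sigma\sm(X\sm\{y\}))\to N_y.
\]
Let $c\subset\Sigma\sm X$ be a nonseparating curve and choose a class $b$ with $\la b,c\ra=1$. The element $\phi_X(T_c)^r$ commutes with $\theta(b)^r=\theta(rb)$. But it conjugates $\theta(rb)$ to $\theta(rb+r^2[c])$. Hence $\theta([c])$ has finite order. Since $g\geq1$, the classes of nonseparating curves generate the domain of $\theta$. So $N_y$ is finite.

By \eqref{product}, $\phi(K_P\cap G_n)$ lies in a product of finitely many finite normal subgroups of $Q_n$, so it is finite. By \eqref{unions}, $\phi(K_P)$ is a torsion group. Every $h\in H\cap K_P$ therefore has a positive power in $J\leq\ker\psi$, and so $\psi(h)=0$.
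\end{proof}

\end{document}
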